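\documentclass[notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
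\newcommand{\f}{\mathrm{f}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{An elementary approach to the stratifying systems of $\tau$-rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of O. Mendoza and H. Treffinger on the stratifying systems induced by a $\tau$-rigid module, including their completion and the associated standardly stratified algebras.
We then prove directly that these systems are the signed $\tau$-exceptional sequences with no shifted term.
\end{abstract}

\maketitle

\section{Introduction}

Standard modules are the building blocks of the quasi-hereditary algebras studied by E. Cline, B. Parshall and L. L. Scott in \cite{CPS}.
V. Dlab and C. M. Ringel showed in \cite{DR} that much of their theory depends only on the vanishing of certain morphisms and extensions.
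This point of view led K. Erdmann and C. S\'aenz to the notion of a stratifying system \cite{ES}, which we use in the form given in \cite{MMS04}.

\begin{definition}\label{def:ss}
A \textit{stratifying system of size $t$} over a finite dimensional algebra $A$ is a sequence $(\Theta(1),\dots,\Theta(t))$ of indecomposable $A$-modules such that
\begin{itemize}
\item[(SS1)] $\Hom_A(\Theta(j),\Theta(i))=0$ for $j>i$;
\item[(SS2)] $\Ext^1_A(\Theta(j),\Theta(i))=0$ for $j\geq i$.\footnote{In \cite[Definition 1.1]{MT} the inequality in (SS2) is misprinted. The condition given here is the usual one, and it is the one proved in \cite[Theorem 3.4]{MT}.}
\end{itemize}
\end{definition}

O. Mendoza and H. Treffinger found in \cite{MT} a source of such systems in the $\tau$-tilting theory of T. Adachi, O. Iyama and I. Reiten \cite{AIR}.
They order the indecomposable summands $M_1,\dots,M_t$ of a $\tau$-rigid module $M$ so that none is generated by the later ones, and define $\Delta_M(i)$ as the quotient of $M_i$ by the trace of the later ones.
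Their main theorem is the following (see Proposition \ref{prop:order}, Theorem \ref{thm:ss} and Corollaries \ref{cor:torsion} and \ref{cor:equiv}).

\begin{theorem}\cite[Theorem 1.2]{MT}\label{thm:main}
Let $A$ be a finite dimensional algebra over a field, with $n$ simple modules up to isomorphism, and let $M$ be a basic $\tau$-rigid $A$-module with $t\geq 1$ indecomposable summands.
\begin{itemize}
\item[(a)] An order as above exists, and for each such order $\Delta_M$ is a stratifying system of size $t$.
\item[(b)] We have $t\leq n$, and $\Delta_M$ consists of the last $t$ terms of a stratifying system of size $n$.
\item[(c)] The torsion class generated by $\Delta_M$ is $\Fac(M)$.
\item[(d)] Suppose that $M$ is filtered by $\Delta_M$. Then the algebra $\Lambda:=\End_A(M)^{op}$ is basic and standardly stratified, and $\Hom_A(M,-)$ and $M\otimes_\Lambda-$ are quasi-inverse equivalences between $\F(\Delta_M)$ and $\F({}_\Lambda\Delta)$.
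\end{itemize}
\end{theorem}

The proof in \cite{MT} draws on the classification of functorially finite torsion classes, the Bongartz completion and the mutation theorem of \cite{AIR}, on the results of L. Demonet, O. Iyama and G. Jasso on mutations and bricks \cite{DIJ}, and on the theory of Ext-projective stratifying systems \cite{MMS05}.
The construction has since been placed in the framework of nested families of torsion pairs by E. R. Alvares and M. V. dos Santos \cite{AdS}, who quote the existence of the order from \cite{MT}, and this framework has been extended to pre-ordered index sets in \cite{AMS}.

In this paper we prove Theorem \ref{thm:main} without any of these results.
Apart from textbook facts, we use only the classical description of the condition $\Hom_A(Y,\tau U)=0$ recalled in Proposition \ref{prop:AS}.
There are three simplifications.
First, the existence of the order has nothing to do with $\tau$-rigidity: it follows from the nilpotence of $\rad\End_A(M)$.
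Second, for (b) it is enough to find one new summand outside $\Fac(M)$ whenever $t<n$, and a single pushout provides it.
Third, the sequences $0\to K(i)\to M_i\to\Delta_M(i)\to 0$ which define $\Delta_M$ already yield (c) and (d), so no auxiliary system has to be built and compared with $M$.

Several ingredients have earlier sources.
The radical argument is of the kind used by M. Auslander and S. O. Smal\o\ for splitting projectives \cite{AS80}.
The pushout is the universal extension of K. Bongartz \cite{Bo}, in the form known for two-term complexes \cite{Ai,DF}.
The short verification of (SS1) and (SS2) is that of \cite{MT}, the triangular matrix which gives $t\leq n$ appears in \cite{MST}, and the proof of (d) adapts the standardisation method of \cite{DR}.

\medskip
The second result of \cite{MT} concerns the signed $\tau$-exceptional sequences of A. B. Buan and B. R. Marsh \cite{BM}.
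Our methods also prove it, together with its converse (see Theorem \ref{thm:exc}).

\begin{theorem}\cite[Theorems 1.3 and 5.1]{MT}\label{thm:second}
The systems $\Delta_M$ are precisely the signed $\tau$-exceptional sequences in which no term is shifted.
\end{theorem}

In \cite{MT} this is deduced from the reduction theory of G. Jasso \cite{Ja} and the bijection of \cite[Theorem 5.4]{BM}; I. Nonis has recently approached that bijection through silting reduction \cite{No}.
We need from reduction theory only the fact which makes the definition of these sequences meaningful.

\medskip
The paper is organised as follows.
Section \ref{sec:background} fixes the notation, and Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}.
We recall $\tau$-exceptional sequences in Section \ref{sec:perp} and prove Theorem \ref{thm:second} in Section \ref{sec:comparison}.
Section \ref{sec:example} carries out the completion in an example.

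\section{Setting and background}\label{sec:background}

We fix a field $k$ and a finite dimensional $k$-algebra $A$ with $n$ simple modules up to isomorphism.
Modules are finitely generated left modules, and $\modu(A)$ is their category.
For a module $U$, we write $\add(U)$ for the direct summands and $\Fac(U)$ for the quotients of the modules $U^r$, and we set
$$U^\perp:=\{Y:\Hom_A(U,Y)=0\},\qquad {}^\perp U:=\{Y:\Hom_A(Y,U)=0\}.$$
A module is \textit{basic} if it is a direct sum of pairwise non-isomorphic indecomposable modules.
Given a family $\Theta$ of modules, $\F(\Theta)$ is the category of modules having a finite filtration with factors isomorphic to members of $\Theta$.
\medskip

{\sc Projective presentations.}
Let $p_E:P_1\to P_0$ be the minimal projective presentation of a module $E$; recall that $\Ker(p_E)\subseteq\rad P_1$.
The \textit{$g$-vector} of $E$ is $g(E):=[P_0]-[P_1]$.
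It lies in the group $K_0(\proj(A))\cong\mathbb{Z}^n$, which has the classes of the indecomposable projectives as a basis, and it is additive on direct sums.
Any projective presentation $q:R_1\to R_0$ of $E$ is isomorphic to the direct sum of $p_E$, an identity map $R\to R$ and a map $R'\to 0$.
Consequently:
\begin{itemize}
\item[(P1)] if $\Hom_A(q,Y)$ is surjective, then so is $\Hom_A(p_E,Y)$;
\item[(P2)] if $\Ker(q)\subseteq\rad R_1$, then $R'=0$ and $g(E)=[R_0]-[R_1]$.
\end{itemize}
\medskip

{\sc $\tau$-rigid modules.}
A module $U$ is \textit{$\tau$-rigid} if $\Hom_A(U,\tau U)=0$, where $\tau$ is the Auslander--Reiten translation.
Direct summands of $\tau$-rigid modules are $\tau$-rigid, and so are projective modules.

\begin{proposition}\label{prop:AS}
For any modules $U$ and $Y$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\Hom_A(Y,\tau U)=0$.
\item[(ii)] $\Ext^1_A(U,\Fac(Y))=0$.
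\item[(iii)] $\Hom_A(p_U,Y)$ is surjective.
\end{itemize}
\end{proposition}

The equivalence of (i) and (ii) is \cite[Proposition 5.8]{AS81}.
That of (i) and (iii) is \cite[Proposition 2.4]{AIR}; over any field, it is obtained by applying $\Hom_A(Y,-)$ to the sequence $0\to\tau U\to\nu P_1\to\nu P_0$, where $\nu$ is the Nakayama functor.
\medskip

{\sc Traces and torsion pairs.}
The \textit{trace} $\tr_U(X)$ is the sum of the images of all maps $U\to X$, and we put $\f_U(X):=X/\tr_U(X)$.
Both are additive functors of $X$.
Suppose that $U$ is $\tau$-rigid.
Then $\Ext^1_A(U,\tr_U(X))=0$, so every map $U\to\f_U(X)$ lifts to $X$ and is therefore zero.
It follows that $(\Fac(U),U^\perp)$ is a torsion pair.
In particular both classes are closed under extensions, and $\tr_U(X)$ is the only submodule $X'$ of $X$ with $X'\in\Fac(U)$ and $X/X'\in U^\perp$.
The class ${}^\perp(\tau U)$ contains $\Fac(U)$ and is closed under quotients and extensions.
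\medskip

{\sc Standardly stratified algebras.}
Let $\Lambda$ be a basic algebra with indecomposable projective modules $P(1),\dots,P(t)$, and put $P_{>i}:=\bigoplus_{j>i}P(j)$.
Its \textit{standard modules} are ${}_\Lambda\Delta(i):=\f_{P_{>i}}(P(i))$, and $\Lambda$ is \textit{standardly stratified} if every $P(i)$ lies in $\F({}_\Lambda\Delta)$.

\section{The stratifying systems of a $\tau$-rigid module}\label{sec:main}

In this section we prove Theorem \ref{thm:main}.
We begin with the order on the summands, for which we keep the terminology of \cite{MT}.

\begin{definition}
Given a decomposition $M=\bigoplus_{i=1}^tM_i$ into indecomposable modules, put $M_{>i}:=\bigoplus_{j>i}M_j$ for $0\leq i\leq t$.
The decomposition is \textit{TF-admissible} if $M_i\notin\Fac(M_{>i})$ for $1\leq i\leq t$.
\end{definition}

\begin{proposition}\label{prop:order}
Every basic module $M\neq0$ has a TF-admissible decomposition.
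\end{proposition}

\begin{proof}
Write $M=\bigoplus_i M_i$ with each $M_i$ indecomposable, and let $R:=\rad\End_A(M)$.
For $j\neq i$, a map $M_j\to M_i$ is not an isomorphism, so it belongs to $R$ when viewed as an endomorphism of $M$.
If every $M_i$ were generated by the other summands, we would have $M=RM$, which is impossible because $R$ is nilpotent.
Hence some summand is not generated by the others.
Place it first and order the others by induction.
\end{proof}

The next result allows us to lengthen a TF-admissible decomposition on the left.

\begin{proposition}\label{prop:step}
Let $U$ be a basic $\tau$-rigid module with fewer than $n$ indecomposable summands.
Then there is an indecomposable module $X\notin\Fac(U)$ such that $X\oplus U$ is $\tau$-rigid.
\end{proposition}

\begin{proof}
The $g$-vectors of the modules in $\add(U)$ generate a subgroup of $K_0(\proj(A))$ of rank less than $n$.
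Choose an indecomposable projective module $Q$ whose class is outside this subgroup.
Write $p:=p_U:P_1\to P_0$, let $u_1,\dots,u_m$ be a $k$-basis of $\Hom_A(P_1,Q)$, and form the pushout
$$\xymatrix@C=3em{
P_1^m\ar[r]^{p^m}\ar[d]_{u=(u_j)} & P_0^m\ar[r]\ar[d]^{(v_j)} & U^m\ar[r]\ar@{=}[d] & 0\\
Q\ar[r]^{\iota} & E\ar[r]^{\pi} & U^m\ar[r] & 0.}$$
The rows are exact, and $q:=\binom{p^m}{-u}:P_1^m\to P_0^m\oplus Q$ is a projective presentation of $E$.
It suffices to show that $E\oplus U$ is $\tau$-rigid and that $E\notin\Fac(U)$, since a suitable summand of $E$ then serves as $X$.

Let $h:P_1\to E$.
As $U$ is $\tau$-rigid, $\pi h$ factors through $p$; as $P_0$ is projective, $\pi h=\pi sp$ for some $s:P_0\to E$.
Then $h-sp$ has image in $\Ima(\iota)$, so it factors through $\iota$ and is a linear combination of the maps $\iota u_j=v_jp$.
Thus $h$ factors through $p$, which proves that $E\in{}^\perp(\tau U)$.
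Moreover $\Hom_A(q,Y)$ is surjective whenever $\Hom_A(p,Y)$ is, so ${}^\perp(\tau U)\subseteq{}^\perp(\tau E)$ by (P1).
Therefore $E\oplus U$ is $\tau$-rigid.

Suppose that there is an epimorphism $b:U^r\to E$, and write $\iota=ba$ with $a:Q\to U^r$.
As $U$ is $\tau$-rigid, $au$ factors through $p^m$, so the pushout property gives $a':E\to U^r$ with $a'\iota=a$.
Now $(1_E-ba')\iota=0$, so $1_E-ba'$ factors through $\pi$.
Hence $1_E$ factors through $U^r\oplus U^m$, that is, $E\in\add(U)$.
On the other hand $\Ker(q)\subseteq\Ker(p^m)\subseteq\rad P_1^m$, so $g(E)=m\,g(U)+[Q]$ by (P2).
This contradicts the choice of $Q$.
\end{proof}

Indecomposability comes from the following variant of \cite[Lemma 4.6]{BM}.

\begin{lemma}\label{lem:local}
Let $U$ be $\tau$-rigid and $\f:=\f_U$.
Let $X\notin\Fac(U)$ be an indecomposable module such that $\Ext^1_A(X,\Fac(U))=0$.
\begin{itemize}
\item[(a)] For every module $Y$, the map $\Hom_A(X,Y)\to\Hom_A(\f X,\f Y)$ is surjective.
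\item[(b)] The module $\f X$ is indecomposable, and every $\sigma\in\End_A(X)$ with $\f\sigma=1$ is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
Any composite $X\to\f X\to\f Y$ lifts to $Y$ because $\Ext^1_A(X,\tr_U(Y))=0$.
This proves (a).
Since $\f X\neq0$, it follows that $\End_A(\f X)$ is the quotient of the local ring $\End_A(X)$ by a proper ideal, which gives (b).
\end{proof}

For the rest of this section, $M=\bigoplus_{i=1}^tM_i$ is a TF-admissible decomposition of a $\tau$-rigid module.
We define $K(i):=\tr_{M_{>i}}(M_i)$ and $\Delta_M(i):=M_i/K(i)$, and we write $\Delta(i)$ for $\Delta_M(i)$.
Thus we have exact sequences
\begin{equation}\label{eq:can}
0\to K(i)\to M_i\to\Delta(i)\to0,\qquad K(i)\in\Fac(M_{>i}),\quad \Delta(i)\in (M_{>i})^\perp .
\end{equation}
All their terms lie in $\Fac(M)$, and $\Ext^1_A(M,\Fac(M))=0$.

\begin{theorem}\label{thm:ss}
With the notation above, the following hold.
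\begin{itemize}
\item[(a)] The sequence $\Delta_M=(\Delta(1),\dots,\Delta(t))$ is a stratifying system.
\item[(b)] We have $t\leq n$, and there is a stratifying system $\Delta'$ of size $n$ with $\Delta'(n-t+i)=\Delta(i)$ for $1\leq i\leq t$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Each $\Delta(i)$ is indecomposable by Lemma \ref{lem:local}.
If $j>i$, then $\Delta(j)\in\Fac(M_{>i})$, which gives (SS1).
If $j\geq i$, then $K(j)\in\Fac(M_{>i})$, so both ends of the exact sequence
$$\Hom_A(K(j),\Delta(i))\to\Ext^1_A(\Delta(j),\Delta(i))\to\Ext^1_A(M_j,\Delta(i))$$
vanish, which gives (SS2).

(b) By Proposition \ref{prop:AS}, the homomorphism $[P]\mapsto\dim_k\Hom_A(P,\Delta(i))$ on $K_0(\proj(A))$ sends $g(M_j)$ to $\dim_k\Hom_A(M_j,\Delta(i))$.
This number is zero for $j>i$ and non-zero for $j=i$.
Hence the vectors $g(M_j)$ are linearly independent, and $t\leq n$.

If $t<n$, Proposition \ref{prop:step} gives a $\tau$-rigid module with a TF-admissible decomposition $X\oplus M_1\oplus\dots\oplus M_t$.
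The last $t$ terms of its stratifying system are the $\Delta(i)$, because $\Delta(i)$ depends only on $M_i,\dots,M_t$.
After $n-t$ such steps we reach $\Delta'$.
\end{proof}

\begin{corollary}\label{cor:torsion}
The torsion class generated by $\Delta_M$ is $\Fac(M)$.
\end{corollary}

\begin{proof}
The torsion class $\Fac(M)$ contains $\Delta_M$.
Conversely, a torsion class containing $\Delta(i)$ and $M_{>i}$ contains $M_i$, by \eqref{eq:can}.
By descending induction on $i$, any torsion class containing $\Delta_M$ contains $M$.
\end{proof}

It remains to treat the case in which $M$ is filtered by its own system.
Put $\Lambda:=\End_A(M)^{op}$, and consider the functor $F:=\Hom_A(M,-)$ and its left adjoint $G:=M\otimes_\Lambda-$.
Since $M$ is basic, so is $\Lambda$, and its indecomposable projective modules are the $P(i):=FM_i$.
We have $\Hom_\Lambda(P(i),FX)\cong\Hom_A(M_i,X)$ for all $X$.
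The functor $F$ preserves short exact sequences with terms in $\Fac(M)$, and $\F(\Delta_M)\subseteq\Fac(M)$.

\begin{corollary}\label{cor:equiv}
If $M\in\F(\Delta_M)$, then the following hold.
\begin{itemize}
\item[(a)] Each $K(i)$ is filtered by the modules $\Delta(j)$ with $j>i$.
\item[(b)] We have $F\Delta(i)\cong{}_\Lambda\Delta(i)$ for all $i$, and $\Lambda$ is standardly stratified.
\item[(c)] The functors $F$ and $G$ restrict to quasi-inverse equivalences between $\F(\Delta_M)$ and $\F({}_\Lambda\Delta)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Take a $\Delta_M$-filtration of $M$.
If a factor $\Delta(j)$ lies directly above a factor $\Delta(i)$ with $j\geq i$, then the subquotient they form splits by (SS2), and they can be interchanged.
Sorting the factors, we obtain submodules $M=N_0\supseteq\dots\supseteq N_t=0$ such that $N_{j-1}/N_j$ is a direct sum of copies of $\Delta(j)$.
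Then $N_j\in\Fac(M_{>j})$ and $M/N_j\in(M_{>j})^\perp$, so $N_j=\tr_{M_{>j}}(M)$.
As traces are additive, $\tr_{M_{>j-1}}(M_i)/\tr_{M_{>j}}(M_i)$ is a direct summand of $N_{j-1}/N_j$.
By the Krull--Schmidt theorem it is a direct sum of copies of $\Delta(j)$.
For $j>i$, these quotients are the factors of a filtration of $K(i)$.

(b) Applying $F$ to \eqref{eq:can}, we get exact sequences
\begin{equation}\label{eq:Fcan}
0\to FK(i)\to P(i)\to F\Delta(i)\to0 .
\end{equation}
By (a), $FK(i)$ is filtered by the $F\Delta(j)$ with $j>i$.
These are quotients of the corresponding $P(j)$, so $FK(i)\in\Fac(P_{>i})$.
Also $F\Delta(i)\in(P_{>i})^\perp$, because $\Delta(i)\in(M_{>i})^\perp$.
Hence $FK(i)=\tr_{P_{>i}}(P(i))$.
Thus $F\Delta(i)\cong{}_\Lambda\Delta(i)$, and \eqref{eq:Fcan} shows that $P(i)\in\F({}_\Lambda\Delta)$.

(c) By (b), $F$ maps $\F(\Delta_M)$ into $\F({}_\Lambda\Delta)$.
The counit $\varepsilon_X:GFX\to X$ is the evaluation map, so it is bijective for $X\in\add(M)$ and surjective for $X\in\Fac(M)$.
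For an exact sequence $0\to X'\to X\to X''\to0$ with terms in $\Fac(M)$, the sequence $GFX'\to GFX\to GFX''\to0$ is exact, and the snake lemma gives an exact sequence
$$\Ker(\varepsilon_{X'})\to\Ker(\varepsilon_X)\to\Ker(\varepsilon_{X''})\to0 .$$
Applied to \eqref{eq:can}, this shows that $\varepsilon_{\Delta(i)}$ is bijective.
By induction on the length of a filtration, it then shows that $\varepsilon_X$ is bijective for all $X\in\F(\Delta_M)$.

In particular $\varepsilon_{K(i)}$ is bijective, so $GFK(i)\to GFM_i$ is injective.
By \eqref{eq:Fcan}, this means that $\Tor_1^\Lambda(M,{}_\Lambda\Delta(i))=0$.
Hence $G$ is exact on $\F({}_\Lambda\Delta)$, and it maps this category into $\F(\Delta_M)$ because $GF\Delta(i)\cong\Delta(i)$.
Finally, the unit $\eta:1\to FG$ is bijective at $F\Delta(i)$, since $F(\varepsilon_{\Delta(i)})\,\eta_{F\Delta(i)}=1$.
As $FG$ is exact on $\F({}_\Lambda\Delta)$, the five lemma shows that $\eta$ is bijective on all of $\F({}_\Lambda\Delta)$.
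\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Perpendicular categories and $\tau$-exceptional sequences}\label{sec:perp}

We now recall what is needed to state Theorem \ref{thm:second} precisely.
A full subcategory of $\modu(A)$ is \textit{wide} if it is closed under kernels, cokernels and extensions.
The \textit{perpendicular category} of a $\tau$-rigid module $U$ is $J(U):=U^\perp\cap{}^\perp(\tau U)$.

\begin{theorem}\cite[Theorem 3.8]{Ja}, \cite[Theorem 4.12]{DIRRT}\label{thm:J}
If $U$ is $\tau$-rigid, then $J(U)$ is a wide subcategory of $\modu(A)$, and it is equivalent to the module category of a finite dimensional algebra (possibly zero).
\end{theorem}

Let $\W$ be a wide subcategory which is equivalent to such a module category.
Then $\W$ has its own Auslander--Reiten translation $\tau_\W$.
A module $N\in\W$ is \textit{$\tau$-rigid in $\W$} if $\Hom_A(N,\tau_\W N)=0$.
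In that case $J_\W(N):=\W\cap N^\perp\cap{}^\perp(\tau_\W N)$ is again a subcategory of the same kind, by Theorem \ref{thm:J}.
Epimorphisms and extensions in $\W$ are computed in $\modu(A)$, so for $N,Y\in\W$ Proposition \ref{prop:AS} reads
\begin{equation}\label{eq:relAS}
\Hom_A(Y,\tau_\W N)=0\iff\Ext^1_A(N,\W\cap\Fac(Y))=0 .
\end{equation}

\begin{definition}\cite[Definition 1.3]{BM}\label{def:exc}
A sequence $(N_1,\dots,N_t)$ of indecomposable modules is \textit{$\tau$-exceptional} if, starting from $\W_t:=\modu(A)$ and for $i=t,\dots,1$ in turn, $N_i$ belongs to $\W_i$ and is $\tau$-rigid in $\W_i$, where $\W_{i-1}:=J_{\W_i}(N_i)$.
We call $\W_0$ the \textit{perpendicular category} of the sequence.
\end{definition}

In a \textit{signed} $\tau$-exceptional sequence one also allows the $i$-th term to be the shift $P[1]$ of an indecomposable projective object $P$ of $\W_i$.
The sequences of Definition \ref{def:exc} are thus the signed $\tau$-exceptional sequences with no shifted term.

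\section{Stratifying systems as $\tau$-exceptional sequences}\label{sec:comparison}

The aim of this section is the following form of Theorem \ref{thm:second}, in which sequences of modules are considered up to termwise isomorphism.

\begin{theorem}\label{thm:exc}
For each $t$, the assignment $(M_1,\dots,M_t)\mapsto\Delta_M$ is a bijection from the TF-admissible decompositions $M=\bigoplus_{i=1}^tM_i$ of $\tau$-rigid modules to the $\tau$-exceptional sequences of length $t$.
The perpendicular category of $\Delta_M$ is $J(M)$.
\end{theorem}

We add one term at a time.
Fix a $\tau$-rigid module $U$, and write $\W:=J(U)$ and $\f:=\f_U$.
Note that $\f Y\in\W$ for all $Y\in{}^\perp(\tau U)$.
Let $\X(U)$ be the class of indecomposable modules $X\notin\Fac(U)$ such that
$$\Hom_A(X,\tau U)=0=\Hom_A(U,\tau X).$$
The second equality says that $\Ext^1_A(X,\Fac(U))=0$, so Lemma \ref{lem:local} applies to every $X\in\X(U)$.

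\begin{lemma}\label{lem:lift}
The functor $\f$ induces a bijection between the isomorphism classes of modules in $\X(U)$ and those of indecomposable modules in $\W$.
\end{lemma}

\begin{proof}
Let $X,X'\in\X(U)$.
By Lemma \ref{lem:local}, $\f X$ is indecomposable.
By the same lemma, an isomorphism $\f X\cong\f X'$ and its inverse lift to maps between $X$ and $X'$ whose composites are invertible, so the assignment is injective.

Let $N\in\W$ be indecomposable, with a projective presentation $d:R_1\to R_0$.
Let $u:R_1\to U^m$ have a $k$-basis of $\Hom_A(R_1,U)$ as its components.
Put $q:=\binom{d}{-u}:R_1\to R_0\oplus U^m$ and $E:=\Coker(q)$.
The exact sequence $U^m\to E\to N\to0$ shows that $E\in{}^\perp(\tau U)$ and $\f E\cong N$.
Let $V\in\Fac(U)$.
Every map $R_1\to V$ lifts along an epimorphism $U^r\to V$, and so factors through $u$.
Hence every map $\Ima(q)\to V$ extends to $R_0\oplus U^m$, and $\Ext^1_A(E,V)$ embeds in $\Ext^1_A(R_0\oplus U^m,V)=0$.
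Therefore the indecomposable summand $X$ of $E$ with $\f X\cong N$ belongs to $\X(U)$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $X\in\X(U)$ and $Y\in{}^\perp(\tau U)$.
Then $\Hom_A(Y,\tau X)=0$ if and only if $\Hom_A(\f Y,\tau_\W\f X)=0$.
\end{lemma}

\begin{proof}
We have $\W\cap\Fac(\f Y)=\W\cap\Fac(Y)$, because $\W\subseteq U^\perp$.
By Proposition \ref{prop:AS} and \eqref{eq:relAS}, we must show that
$$\Ext^1_A(X,\Fac(Y))=0\iff\Ext^1_A(\f X,\W\cap\Fac(Y))=0 .$$
For $Z\in\W$ we have $\Hom_A(\tr_U(X),Z)=0$, so $\Ext^1_A(\f X,Z)$ embeds in $\Ext^1_A(X,Z)$.
This gives the implication from left to right.

For the converse, take an exact sequence $0\to Z\to E\xrightarrow{\pi}X\to0$ with $Z\in\Fac(Y)$.
Since $\Ext^1_A(U,Z)=0$, the map $\pi$ sends $\tr_U(E)$ onto $\tr_U(X)$.
Hence the kernel $Z'$ of the epimorphism $\f\pi:\f E\to\f X$ is the image of $Z$ in $\f E$.
As a quotient of $Z$ it lies in $\Fac(Y)\subseteq{}^\perp(\tau U)$, and as a submodule of $\f E$ it lies in $U^\perp$.
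Thus $Z'\in\W\cap\Fac(Y)$, and $\f\pi$ has a section by hypothesis.
By Lemma \ref{lem:local}, this section lifts to a map $\sigma:X\to E$ and $\pi\sigma$ is invertible.
So the sequence splits.
\end{proof}

The two lemmas give a direct proof of the following facts, which are known from \cite{Ja,BM} and \cite{BM2,BH}.

\begin{corollary}\label{cor:step}
The functor $\f$ induces a bijection, up to isomorphism, from the indecomposable modules $X\notin\Fac(U)$ such that $X\oplus U$ is $\tau$-rigid to the indecomposable modules which are $\tau$-rigid in $\W$.
For such $X$ we have $J_\W(\f X)=J(X\oplus U)$.
\end{corollary}

\begin{proof}
These modules $X$ are precisely the $\tau$-rigid members of $\X(U)$.
The first claim therefore follows from Lemma \ref{lem:lift} and the case $Y=X$ of Lemma \ref{lem:compare}.
For $Y\in\W$ we have $\f Y=Y$ and $\Hom_A(\f X,Y)\cong\Hom_A(X,Y)$.
Hence Lemma \ref{lem:compare} gives $J_\W(\f X)=\W\cap X^\perp\cap{}^\perp(\tau X)=J(X\oplus U)$.
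\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
We use induction on $t$.
For $t=0$ both sides consist of the empty sequence, and $J(0)=\modu(A)$.
Assume the result for $t$.
A TF-admissible decomposition of length $t+1$ of a $\tau$-rigid module is given by one of length $t$, say of $M$, and an indecomposable module $X\notin\Fac(M)$ such that $X\oplus M$ is $\tau$-rigid.
Its system is $(\f_M(X),\Delta_M)$.
By the inductive hypothesis, a $\tau$-exceptional sequence of length $t+1$ has the form $(N,\Delta_M)$ for a unique such decomposition of length $t$, where $N$ is an arbitrary indecomposable module which is $\tau$-rigid in $J(M)$.
Corollary \ref{cor:step} with $U=M$ shows that $X\mapsto N=\f_M(X)$ is a bijection between the two sets of choices, and that the new perpendicular category is $J(X\oplus M)$.
\end{proof}

\section{Example}\label{sec:example}

To conclude, we run the proof of Theorem \ref{thm:ss}(b) on the algebra considered in \cite[Section 6]{MT}.

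\begin{example}
Let $A$ be the path algebra of the oriented cycle $1\to2\to3\to1$ modulo the paths of length three.
The projective modules $P(1)$, $P(2)$ and $P(3)$ are uniserial, with composition factors $1,2,3$, then $2,3,1$, then $3,1,2$, read from the top.
The simple module $M=S(1)$ is $\tau$-rigid, since $\tau S(1)=S(2)$.
Its minimal presentation is $P(2)\to P(1)$, so $g(M)=[P(1)]-[P(2)]$.

In Proposition \ref{prop:step} we may take $Q=P(2)$.
Then $m=1$ and $u$ is the identity, so $E=P(1)$.
We repeat the construction with $U=P(1)\oplus S(1)$, for which the only choice is $Q=P(3)$.
Again $m=1$, but now $u:P(2)\to P(3)$ factors through $p_U$, so $E\cong P(3)\oplus U$.
We obtain the TF-admissible decomposition $P(3)\oplus P(1)\oplus S(1)$.
The trace of $S(1)$ in $P(1)$ is zero, and the trace of $U$ in $P(3)$ is $\rad P(3)$.
The system $\Delta_M=(S(1))$ is therefore completed to
$$\Delta'=(S(3),\,P(1),\,S(1)),$$
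which is also a $\tau$-exceptional sequence by Theorem \ref{thm:exc}.
\end{example}

\end{document}
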